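\documentclass{article}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}[1]{\mathcal{C}(#1)}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\lift}[1]{\widetilde{#1}}
\newenvironment{proof}{\noindent{\bf Proof.}\ }{\hspace*{\fill}$\Box$\par\vspace{.15in}}

\begin{document}

\title{Simple connectivity of the coset poset by lifting group elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short, elementary proofs of Ramras's main results on the simple
connectivity of the coset poset of a group, including his classification of
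the direct products whose coset poset is simply connected. The positive
results all come from lifting group elements to a group of paths, and the
homology bounds come from two explicit cocycles. The argument for $A_5$ and
$PSL_2(\F_7)$ needs no enumeration of subgroups or generating pairs, and it
applies to $PSL_2(\F_q)$ for every $q\geqslant 4$.
\end{abstract}

\section{Introduction}\label{intro}

A poset is regarded as a topological space through its order complex, whose
simplices are the finite chains. Two posets attached to a group $G$ will
concern us, both ordered by inclusion: the \emph{coset poset} $\C{G}$, made up
of the cosets of the proper subgroups, and the \emph{subgroup poset} $L(G)$,
made up of the proper non-trivial subgroups.

Brown~\cite{Brown} was led to $\C{G}$ by the probabilistic zeta function, and he
asked when it is simply connected. Ramras~\cite{Ramras} took up the question
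for arbitrary groups and collected his answers in a five-part statement in the
introduction of his paper. Our purpose is to give a simpler proof of that
statement, which we prove in the following form. In a semi-direct product
$H\rtimes K$, the group $H$ is called \emph{$K$-cyclic} if some element of $H$
lies in no proper $K$-invariant subgroup of $H$.

\begin{theorem}\label{main}
Let $G$ be a non-trivial group, finite or infinite.
\begin{enumerate}
\item If $G$ cannot be generated by two elements, then $\C{G}$ is simply
connected (Corollary~\ref{two-gen}).
\item Let $G=H\times K$ with $H,K\neq 1$. Then $\pi_1(\C{G})$ is non-trivial
exactly when $H$ and $K$ are both cyclic of prime-power order
(Theorem~\ref{direct}).
\item Let $G=H\rtimes K$ with $H,K\neq 1$. If $K$ is not cyclic of prime-power
order, or if $H$ is not $K$-cyclic, then $\C{G}$ is simply connected
(Proposition~\ref{semidirect}).
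\item $\C{G}$ fails to be simply connected whenever $L(G)$ is disconnected, and
whenever $G$ has a maximal subgroup $M\cong\Z/p^n$ with $p$ prime. The rank of
$H_1(\C{G})$ is at least $m-1$ if $L(G)$ has $m$ components, and at least
$(p-1)(G:M)$ if $G$ is non-cyclic and $M$ is as above
(Propositions~\ref{components} and~\ref{maximal}).
\item If $G\cong PSL_2(\F_q)$ with $q\geqslant 4$, then $\C{G}$ is simply
connected. This includes $A_5\cong PSL_2(\F_5)$ and $PSL_2(\F_7)$
(Proposition~\ref{psl}).
\end{enumerate}
\end{theorem}

Two parts are stronger than in~\cite{Ramras}. Part~3 is stated there for $K$
not finite cyclic or $H$ not $K$-cyclic, and in the present form for torsion
groups. Part~5 is proved there for $q=5$ and $q=7$, with a discussion of why the
method does not reach larger primes. The results of~\cite{Ramras} on the
homotopy type of $L(G)$ are a separate matter and are not treated here.

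Let us recall how the earlier proofs go. Part~1 uses the Nerve Theorem. For
parts~2 and~3, Ramras shows that a subposet of $\C{G}$ is homotopy equivalent to
a join and restores the missing cosets one at a time; the converse in part~2
uses Brown's description of $\C{G}$ for solvable groups (see
also~\cite{Thesis}). When $K$ is not cyclic of prime-power order there is a
quicker route to part~3, through Brown's join theorem for group extensions and
his connectedness criterion~\cite[Propositions 10 and 14]{Brown}. Part~4 uses
Mayer--Vietoris sequences. Part~5 is the longest: for $PSL_2(\F_7)$ it requires
the maximal subgroups, a count of generating pairs by M\"obius inversion, and a
calculation for each class of pairs found.

None of these tools is used below. From topology we need the definitions of
$\pi_1$ and $H^1$, edge paths, and the contractibility of a cone. Beyond
elementary group theory we need only the transfer homomorphism and the
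simplicity of $PSL_2(\F_q)$, both for part~5.

Our starting point, Lemma~\ref{lifts}, is not new. It is the easy half of the
theorem of Tits~\cite{Tits} and Abels and Holz~\cite[Theorem 2.4]{AH}, by which
a coset complex is simply connected if and only if the group is the amalgam of
the subgroups involved. The group of paths appearing in it is Rhodes's
fundamental group of a transformation group~\cite{Rhodes}. We prove the lemma
in full. What we add is the way it is applied. For a semi-direct product, the
group of paths is the product of the lifts of the two factors. For
$PSL_2(\F_q)$, it is a central extension generated by involutions, and the
transfer shows that the extension is trivial.

Section~\ref{paths} sets up the lifts and proves part~1.
Section~\ref{products} treats products, Section~\ref{cocycles} gives the
homology bounds, and Section~\ref{simple} deals with the simple groups.

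Throughout, an element $g\in G$ is identified with the vertex $\{g\}$ of
$\C{G}$, and a \emph{proper coset} is any vertex of $\C{G}$. Homotopies of paths
fix the endpoints. Simply connected spaces are connected by definition, and
the empty poset does not count as disconnected. An infinite lower bound on a
rank means that the rank is infinite. Numbered references to~\cite{Ramras}
follow the arXiv version.

\section{Paths in the Coset Poset}\label{paths}

The cosets contained in a proper coset $A$ form a cone with apex $A$. Hence any
$x,y\in A$ are joined within this cone by a path which is unique up to
homotopy. Write $[x,y]$ for its homotopy class in $\C{G}$. This class does not
depend on $A$, because every coset containing $x$ and $y$ contains
$x\gen{x^{-1}y}$. Denoting concatenation by $*$, and letting $G$ act on $\C{G}$
by left translation, we have
$$[x,y]*[y,z]=[x,z] \quad\text{and}\quad g\cdot[x,y]=[gx,gy]$$
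whenever $x,y,z$ lie in one proper coset and $g\in G$.

\begin{definition}
Let $E(G)$ be the set of homotopy classes of paths in $\C{G}$ that begin at $1$
and end at an element of $G$. Let $\rho(\alpha)\in G$ be the endpoint of
$\alpha$, and set
$$\alpha\beta=\alpha*(\rho(\alpha)\cdot\beta).$$
If $\gen{g}\neq G$, the \emph{lift} of $g$ is $\lift{g}=[1,g]\in E(G)$.
\end{definition}

This product makes $E(G)$ a group: the identity is the constant path, and the
inverse of $\alpha$ is its reverse, translated by $\rho(\alpha)^{-1}$. The map
$\rho:E(G)\to G$ is a homomorphism with kernel $\pi_1(\C{G},1)$, and
$\rho(\lift{g})=g$.

\begin{lemma}\label{lifts}
Let $G$ be a non-trivial group.
\begin{enumerate}
\item[(a)] $\C{G}$ is connected if and only if $\rho$ is onto, and simply
connected if and only if $\rho$ is bijective.
\item[(b)] On each proper subgroup $T$, the map $t\mapsto\lift{t}$ is a
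homomorphism. We denote its image by $\lift{T}$.
\item[(c)] The lifts generate $E(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because every coset lies above a singleton and
$\ker\rho=\pi_1(\C{G},1)$. For (b), if $s,t\in T$ then
$\lift{s}\,\lift{t}=[1,s]*[s,st]=[1,st]$.

For (c), represent $\alpha\in E(G)$ by an edge path with vertices
$A_0,\ldots,A_n$, where $A_0=\{1\}$ and $A_n=\{\rho(\alpha)\}$. Choose
$x_i\in A_i$, and at each $A_i$ insert a detour down to $x_i$ and back. The
stretch from $x_{i-1}$ to $x_i$ lies in the cone under the larger of $A_{i-1}$
and $A_i$. Therefore
$$\alpha=[x_0,x_1]*\cdots*[x_{n-1},x_n]=\lift{g}_1\cdots\lift{g}_n,
\quad\text{where } g_i=x_{i-1}^{-1}x_i.$$
\end{proof}

\begin{corollary}\label{two-gen}
If $G$ cannot be generated by two elements, then $\C{G}$ is simply connected.
\end{corollary}

\begin{proof}
Any two elements lie in a proper subgroup, so $g\mapsto\lift{g}$ is a
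homomorphism $G\to E(G)$ by Lemma~\ref{lifts}(b). It is onto by (c), so it is
inverse to $\rho$.
\end{proof}

\section{The Coset Poset of a Product}\label{products}

For a semi-direct product we show that $E(G)=\lift{H}\lift{K}$. The hypothesis
on $K$ enters through the fact behind Brown's connectedness criterion: a cyclic
group whose order is not a prime power is generated by its proper subgroups.

\begin{proposition}\label{semidirect}
Let $G=H\rtimes K$ with $H,K\neq 1$. If $K$ is not cyclic of prime-power order,
or if $H$ is not $K$-cyclic, then $\C{G}$ is simply connected.
\end{proposition}

\begin{proof}
Call $k\in K$ \emph{good} if $\gen{h,k}\neq G$ for all $h\in H$. We first check
that
\begin{equation}\label{good}
\text{every $k\in K$ has good powers $k^a$ and $k^b$ with $\gcd(a,b)=1$.}
\end{equation}
If $H$ is not $K$-cyclic, then each $h$ lies in a proper $K$-invariant subgroup
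$I<H$, and $\gen{h,k}\leqslant IK\neq G$; so every $k$ is good. In any case $k$
is good if $\gen{k}\neq K$, since then $H\gen{k}\neq G$. There remains the case
where $K=\gen{k}$ does not have prime-power order. Here we take for $a$ and $b$
two distinct primes dividing $|K|$, or any two distinct primes if $K$ is
infinite.

For $k$ good and $h\in H$, Lemma~\ref{lifts}(b) applied to $\gen{h,k}$ gives
$$\lift{k}\,\lift{h}\,\lift{k}^{-1}=\lift{khk^{-1}}
\quad\text{and}\quad \lift{hk}=\lift{h}\,\lift{k}.$$
The good elements generate $K$ by (\ref{good}), so the first equation shows that
$\lift{K}$ normalizes $\lift{H}$. Thus $S=\lift{H}\lift{K}$ is a subgroup of
$E(G)$, and $\rho$ maps it bijectively onto $G$.

Now let $g=hk$ be any element with $\gen{g}\neq G$, and choose $a,b$ for $k$ as
in (\ref{good}). Since $g^a\in Hk^a$ and $g^b\in Hk^b$, the second equation
puts their lifts $\lift{g}^{\,a}$ and $\lift{g}^{\,b}$ in $S$. Hence
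$\lift{g}\in S$. By Lemma~\ref{lifts}(c), $S=E(G)$, and so $\rho$ is bijective.
\end{proof}

The converse for direct products comes from passing to the Frattini quotient,
as in~\cite{Brown}.

\begin{theorem}\label{direct}
Let $G=H\times K$ with $H,K\neq 1$. Then $\pi_1(\C{G})\neq 1$ if and only if $H$
and $K$ are both cyclic of prime-power order.
\end{theorem}

\begin{proof}
Note that $\C{G}$ is connected, as $\rho(\lift{H}\lift{K})=G$. If one factor is
not cyclic of prime-power order, call it $K$ and apply
Proposition~\ref{semidirect}.

Conversely, let $H$ be a cyclic $p$-group and $K$ a cyclic $q$-group, where
$p=q$ is allowed. A maximal subgroup of $G$ has index $p$ or $q$, so it contains
all $p$th powers or all $q$th powers. Either way it contains $N=H^p\times K^q$.
Proper cosets therefore have proper images in $G/N\cong\Z/p\times\Z/q$, and
taking images and preimages exhibits $\C{G/N}$ as a retract of $\C{G}$.

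The members of $L(G/N)$ have prime order, so $\C{G/N}$ is a graph. It contains
a cycle of length eight, formed by two rows and two columns of the array
$\Z/p\times\Z/q$ and the four points where they cross. Hence $H_1(\C{G})$
contains a copy of $\Z$, and $\pi_1(\C{G})\neq 1$.
\end{proof}

\section{Cocycles and $H_1(\C{G})$}\label{cocycles}

We now obtain the bounds of~\cite[Theorems 4.1 and 4.4]{Ramras} by writing down
cocycles for the classes that Ramras detects with exact sequences.

\begin{definition}
A function $c:G\times G\to\Q$ is \emph{exact on} $A\subseteq G$ if there is a
function $u:A\to\Q$ with $c(x,y)=u(y)-u(x)$ for all $x,y\in A$. Let $Z$ be the
vector space of functions that are exact on every proper coset, and let
$B\subseteq Z$ consist of those that are exact on $G$.
\end{definition}

\begin{lemma}\label{rank}
If $G$ is not cyclic, then $H_1(\C{G})$ has rank at least $\dim Z/B$.
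\end{lemma}

\begin{proof}
Choose a point $x_A$ in each proper coset $A$. For $c\in Z$, give the edge
$A\subset A'$ the value $c(x_A,x_{A'})$. This is a simplicial $1$-cocycle, since
$c$ is exact on the largest member of any chain. We obtain a linear map
$Z\to H^1(\C{G};\Q)=\mathrm{Hom}(H_1(\C{G}),\Q)$, and it is enough to show that
its kernel lies in $B$.

Suppose that $c(x_A,x_{A'})=u(A')-u(A)$ for all $A\subseteq A'$. As $G$ is not
cyclic, any $x,y\in G$ lie in the proper coset $A=x\gen{x^{-1}y}$. Then
$$c(x,y)=c(x,x_A)-c(y,x_A)=\big(u(A)-u(x)\big)-\big(u(A)-u(y)\big)=u(y)-u(x),$$
so $c\in B$.
\end{proof}

\begin{proposition}\label{components}
If $L(G)$ has $m$ components, then $H_1(\C{G})$ has rank at least $m-1$.
\end{proposition}

\begin{proof}
Suppose first that $G$ is not cyclic. Let $\lambda$ be a rational-valued function
on the set of components of $L(G)$, and for $x\neq 1$ write $\lambda(x)$ for its
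value on the component of $\gen{x}$. Define
$$c(1,x)=\lambda(x),\qquad c(x,1)=-\lambda(x)\qquad (x\neq 1),$$
and let $c$ vanish on all other pairs. Then $c$ is zero on any coset that misses
$1$. It is exact on any proper subgroup $T$, because $\lambda$ is constant on
$T-\{1\}$. So $c\in Z$. If $c(x,y)=u(y)-u(x)$ on all of $G$, then $u$ is constant
on $G-\{1\}$, and so is $\lambda$. Every component contains a cyclic subgroup, so
only constant functions $\lambda$ give $c\in B$. Thus $\dim Z/B\geqslant m-1$.

Now let $G$ be cyclic; we may assume $m\geqslant 2$. Any two members of $L(\Z)$
meet non-trivially, so $G$ is finite. Each member of $L(G)$ contains one of prime
order, so two distinct members of prime order must generate $G$. Then
$G\cong\Z/p\times\Z/q$ with $p\neq q$ and $m=2$, and the proof of
Theorem~\ref{direct} gives the bound.
\end{proof}

\begin{proposition}\label{maximal}
If $G$ has a maximal subgroup $M\cong\Z/p^n$, then $\C{G}$ is not simply
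connected. If moreover $G$ is not cyclic, then $H_1(\C{G})$ has rank at least
$(p-1)(G:M)$.
\end{proposition}

\begin{proof}
Suppose first that $G$ is not cyclic, so that $M\neq 1$. Let $M_0$ be the unique
maximal subgroup of $M$. Given $\lambda:G\to\Q$ which is constant on each left
coset of $M_0$, define
$$c(x,y)=\begin{cases}\lambda(y)-\lambda(x)&\text{if } xM=yM,\\
0&\text{otherwise.}\end{cases}$$
This is exact on each left coset of $M$. Any other proper subgroup $T$ fails to
contain $M$, so $T\cap M\leqslant M_0$ and $c$ vanishes on each left coset of
$T$. So $c\in Z$. If $c(x,y)=u(y)-u(x)$ on all of $G$, then $u(x)=u(y)$ whenever
$xM\neq yM$. This forces $u$ to be constant, so $\lambda$ is constant on each
left coset of $M$. Each such coset consists of $p$ cosets of $M_0$, and therefore
$\dim Z/B\geqslant(p-1)(G:M)$.

If $G$ is cyclic, there are two possibilities. Either $G\cong\Z/p^n\times\Z/q$
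with $n\geqslant 1$ and $q$ prime, and Theorem~\ref{direct} applies; or $G$ has
prime-power order. In the second case all proper subgroups lie in $M$, so $\rho$
is not onto by Lemma~\ref{lifts}(c), and $\C{G}$ is disconnected.
\end{proof}

\section{Involutions and Simple Groups}\label{simple}

Two involutions generate a dihedral group, so they cannot generate a non-abelian
finite simple group. Ramras uses this to settle one step of his calculation for
$PSL_2(\F_7)$. We use it to show that $\pi_1$ is central in $E(G)$. The remaining
step, transferring to the Sylow subgroups, is the classical way of splitting a
central extension and goes back to Schur and Gasch\"utz.

\subsection{A Criterion}

We recall the transfer~\cite[Section 10.1]{Robinson}. Let $\Gamma_0$ be a
subgroup of finite index in a group $\Gamma$, and let $r$ be a homomorphism from
$\Gamma_0$ to an abelian group. Then there is a homomorphism $V$ from $\Gamma$ to
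that abelian group, given by
\begin{equation}\label{transfer}
V(\alpha)=\prod_i r\big(\beta_i^{-1}\alpha^{n_i}\beta_i\big).
\end{equation}
Here $i$ runs over the cycles of $\alpha$ on $\Gamma/\Gamma_0$, and the $i$th
cycle has length $n_i$ and contains the coset $\beta_i\Gamma_0$.

\begin{proposition}\label{criterion}
Let $G$ be a finite group which is not cyclic, not dihedral, and not of
prime-power order. If $E(G)$ is generated by lifts of involutions, then $\C{G}$
is simply connected.
\end{proposition}

\begin{proof}
Every element of $G$ has a lift, so $\rho$ is onto. Let $\pi=\ker\rho$. Any two
involutions $s,t$ lie in a proper subgroup, so conjugation by $\lift{s}$ sends
$\lift{t}$ to the lift of $sts$. Every $\beta\in E(G)$ is a product of such
elements $\lift{s}$, and hence
\begin{equation}\label{conj}
\beta^{-1}\,\lift{t}\,\beta\ \text{ is the lift of }\
\rho(\beta)^{-1}\,t\,\rho(\beta).
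\end{equation}
In particular $\pi$ commutes with every generator $\lift{t}$, so $\pi$ is central.

Let $P$ be a Sylow subgroup of $G$. It is proper, so
$\rho^{-1}(P)=\pi\times\lift{P}$. Let $V:E(G)\to\pi$ be the transfer of the
projection $r:\pi\times\lift{P}\to\pi$, and evaluate (\ref{transfer}) at
$\alpha=\lift{t}$, an element of order two. A cycle of length two contributes
$r(1)=1$. A cycle of length one contributes $r(\beta^{-1}\lift{t}\beta)$ with
$\beta^{-1}\lift{t}\beta\in\rho^{-1}(P)$. By (\ref{conj}) this element is a lift,
so it lies in $\lift{P}$ and again the contribution is $1$. Thus $V$ kills the
generators and is trivial.

On the other hand, (\ref{transfer}) gives $V(z)=z^{(G:P)}$ for $z\in\pi$. The
indices of the Sylow subgroups have greatest common divisor $1$, so $z=1$.
\end{proof}

\subsection{The Coset Poset of $PSL_2(\F_q)$}

It remains to check the hypothesis of the criterion. The first case below is a
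classical fact about $PSL_2(\F_q)$, for which we include a proof.

\begin{proposition}\label{psl}
For every prime power $q\geqslant 4$, the coset poset of $G=PSL_2(\F_q)$ is simply
connected.
\end{proposition}

\begin{proof}
The group $G$ is non-abelian simple, so it is not cyclic, dihedral, or of
prime-power order. Let $E_0\leqslant E(G)$ be generated by the lifts of
involutions. By Proposition~\ref{criterion} and Lemma~\ref{lifts}(c), it suffices
to show that $\lift{g}\in E_0$ for each $g\in G$. Represent $g$ by
$X\in SL_2(\F_q)$, with trace $\tau$.

\vspace{.1in}
\noindent{\bf Case 1: $\tau\neq\pm2$.} Choose $a,b\in\F_q$ with
$a^2-\tau ab+b^2=-1$. For $q$ even, take $(a,b)=(1,0)$. For $q$ odd the equation
reads $(a-\tau b/2)^2=(\tau^2/4-1)b^2-1$; the right side takes $(q+1)/2$ values,
so one of them is a square. Since $X$ is not scalar, we may choose a basis in
which $X$ is as follows, and then define $J$:
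$$X=\begin{pmatrix}0&-1\\1&\tau\end{pmatrix},\qquad
J=\begin{pmatrix}a&b\\b-\tau a&-a\end{pmatrix},\qquad
JX=\begin{pmatrix}b&\tau b-a\\-a&-b\end{pmatrix}.$$
Both $J$ and $JX$ have determinant $1$ and trace $0$, so both square to $-I$.
Hence $g=st$ with $s^2=t^2=1$. As $\gen{s,t}\neq G$, we get
$\lift{g}=\lift{s}\,\lift{t}\in E_0$.

\vspace{.1in}
\noindent{\bf Case 2: $\tau=\pm2$.} In a suitable basis $X$ is upper triangular,
with both diagonal entries equal to $1$ or both equal to $-1$. Since
$q\geqslant 4$, there is a non-zero $w\in\F_q$ with $w\neq\pm1$. Put
$D=\mathrm{diag}(w,w^{-1})$. The traces of $D$ and $D^{-1}X$ are $w+w^{-1}$ up to
sign, and so differ from $\pm2$. Both matrices are upper triangular, so their
images lie in a common proper subgroup of $G$. Hence $\lift{g}$ is the product of
two lifts that belong to $E_0$ by Case~1.
\end{proof}

This completes the proof of Theorem~\ref{main}.

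\begin{remark}
Every permutation is a product of two permutations of square $1$.
Proposition~\ref{criterion} therefore also shows that $\C{S_n}$ is simply
connected for $n\geqslant 4$, which is~\cite[Proposition 3.8]{Ramras}.
\end{remark}

\begin{remark}
For $A_5$ more is known: Shareshian showed that $\C{A_5}$ has the homotopy type
of a bouquet of $1560$ two-spheres. This follows from simple connectivity,
together with his reduction to a two-dimensional complex and Brown's value of
the Euler characteristic, as explained in~\cite[Section 5.2]{Ramras}.
\end{remark}

\begin{thebibliography}{9}

\bibitem{AH}
H.~Abels and S.~Holz, \emph{Higher generation by subgroups},
J. Algebra \textbf{160} (1993), 310--341.

\bibitem{Brown}
K.~S.~Brown, \emph{The coset poset and probabilistic zeta function of a finite
group}, J. Algebra \textbf{225} (2000), 989--1012.

\bibitem{Thesis}
D.~A.~Ramras, \emph{Connectivity of the coset poset}, undergraduate thesis,
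Cornell University, 2002, arXiv:math/0208176.

\bibitem{Ramras}
D.~A.~Ramras, \emph{Connectivity of the coset poset and the subgroup poset of a
group}, J. Group Theory \textbf{8} (2005), 719--746, arXiv:math/0210001.

\bibitem{Rhodes}
F.~Rhodes, \emph{On the fundamental group of a transformation group},
Proc. London Math. Soc. (3) \textbf{16} (1966), 635--650.

\bibitem{Robinson}
D.~J.~S.~Robinson, \emph{A Course in the Theory of Groups}, second edition,
Graduate Texts in Mathematics 80, Springer, 1996.

\bibitem{Tits}
J.~Tits, \emph{Ensembles ordonn\'es, immeubles et sommes amalgam\'ees},
Bull. Soc. Math. Belg. S\'er. A \textbf{38} (1986), 367--387.

\end{thebibliography}

\end{document}
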